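\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Lv}{\mathcal L}

\begin{document}

\title{Inequalities for permanents with many blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Marcus conjectured in 1965 that the permanent of a positive semidefinite block matrix is at least the permanent of the matrix of its block permanents.
  For every block size, we prove this up to an exponent that does not depend on the number of blocks.
  We also prove the conjecture itself, with its equality clause, for any number of sufficiently weakly correlated blocks.
\end{abstract}

\maketitle

\section{Introduction}

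Let $A=(A_{ij})_{i,j=1}^m$ be a Hermitian positive semidefinite matrix with blocks of size $k\times k$, and let
\[
G=(g_{ij})_{i,j=1}^m,\qquad g_{ij}:=\per A_{ij}.
\]
Marcus \cite[Conjecture~9]{MM} conjectured that $\per G\leq\per A$, and that for positive definite diagonal blocks equality forces $A$ to be block diagonal. If some $g_{ii}$ vanishes, then $A$ has a zero row and both permanents are zero. We therefore assume that all $g_{ii}$ are positive and put
\[
\Gamma:=\biggl(\frac{g_{ij}}{\sqrt{g_{ii}g_{jj}}}\biggr)_{i,j=1}^m,\qquad Z:=\frac{\per A}{g_{11}\cdots g_{mm}}.
\]
Both $\per\Gamma$ and $Z$ are at least~$1$, and the conjecture reads
\begin{equation}\label{eq:marcus}
\per\Gamma\leq Z.
\end{equation}

Lieb~\cite{Lieb} proved \eqref{eq:marcus} for $m=2$. Tubbenhauer~\cite{Tub} recently obtained it for $m\leq4$ and in further cases, among them $m=5$ with $k\geq3$. For $k=2$, Prabha and Pattekar~\cite{PP} bound the gap when $m\leq4$, and they report announcements for five and six blocks. When $k=2$ and all the $A_{ij}$ are diagonal matrices, \eqref{eq:marcus} is Chollet's conjecture, which was proved by Zhang~\cite{Zhang}. In general, \eqref{eq:marcus} is the case of Lieb's permanental dominance conjecture that belongs to the trivial character of $S_k\wr S_m$. It is not covered by the recent proof of Sra~\cite{Sra}, which concerns the characters of the full symmetric group.

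In this note, the block size is fixed and the number of blocks is arbitrary. We do not prove \eqref{eq:marcus} for all~$A$. We show that it always holds up to a power, and that it holds as stated in two regions whose defining constants do not depend on~$m$.

\begin{theorem}\label{thm}
Let $k\geq2$. There is a constant $C_k=O(k^3\log k)$ such that
\begin{equation}\label{eq:power}
\per\Gamma\leq Z^{C_k}
\end{equation}
for all $m$ and all~$A$. Moreover, \eqref{eq:marcus} holds, with equality only for block diagonal~$A$, in each of the following cases:
\begin{enumerate}
\item[(a)] the largest eigenvalue of $\Gamma$ is at most $1+1/300$;
\item[(b)] $k\geq3$ and $|\Gamma_{ij}|\leq\varepsilon_k:=(4500k)^{-k/(k-2)}$ for all $i\neq j$.
\end{enumerate}
\end{theorem}

Conditions (a) and (b) involve only~$G$. The diagonal blocks of $A$ are arbitrary, and its off-diagonal blocks need not be small. Condition (b) allows the row sums of $\Gamma$ to be arbitrarily large. For instance, since $\per\Gamma\geq1+|\Gamma_{ij}|^2$ and $Z\geq1+|\Gamma_{ij}|^2$ by~\cite{Lieb}, it shows that for $k\geq3$ every counterexample to \eqref{eq:marcus} must have $Z>1+\varepsilon_k^2$, however many blocks it has.

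The proof writes $Z$ as the Gaussian mean of a product $|Q_1|^2\cdots|Q_m|^2$ of polynomials. Its main step, Lemma~\ref{lem:sum}, strengthens Lieb's inequality $Z\geq1$ to a lower bound for $\log Z$ to which all pairs of blocks contribute. We obtain it by replacing the factors one at a time by positive quadratic functions and estimating the loss at each replacement by the complex Hessians of the factors already replaced. Successive replacement of factors, and the removal of rows by Lieb's inequality, are also used in Zhang's proof~\cite{Zhang}. The change of Gaussian covariance in Lemma~\ref{lem:star} follows \cite{AGOS,AE}.

\section{Block permanents as norms of products}

Let $\E$ denote expectation for a standard complex Gaussian vector $z\in\C^d$, and equip $\C[z_1,\dots,z_d]$ with the inner product $\langle F,F'\rangle:=\E F\overline{F'}$. The monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!$. For $v\in\C^d$ let $\ell_v:=\sum_av_az_a$. By Wick's formula,
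\begin{equation}\label{eq:wick}
\langle\ell_{v_1}\cdots\ell_{v_n},\ell_{w_1}\cdots\ell_{w_n}\rangle=\per\bigl(\langle v_s,w_t\rangle\bigr)_{s,t=1}^n.
\end{equation}
Write $A$ as a Gram matrix, and rescale the $k$ vectors of the $i$th block to $v_{i1},\dots,v_{ik}$ by a positive factor so that
\[
Q_i:=\ell_{v_{i1}}\cdots\ell_{v_{ik}}
\]
has norm~$1$. Then $\Gamma_{ij}=\langle Q_i,Q_j\rangle$ and $Z=\|Q_1\cdots Q_m\|^2$. For $S\subseteq\{1,\dots,m\}$ we put $Z_S:=\|\prod_{i\in S}Q_i\|^2$, and we write $\Gamma_S$ for the corresponding principal submatrix of~$\Gamma$.

Three examples show what has to be controlled. If all $Q_i$ equal $z_1\cdots z_k$, then $\per\Gamma=m!$ and $Z=m!^k$, so the exponent in \eqref{eq:power} cannot be smaller than~$1/k$. Next, binary forms split into linear factors, so we may take
$Q_i=(\sqrt{1-\varepsilon}\,z_i^k+\sqrt\varepsilon\,z_{m+1}^k)/\sqrt{k!}$. Then $\Gamma_{ij}=\varepsilon$ for $i\neq j$, and
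\[
\per\Gamma=\sum_{n=0}^m\binom mn\varepsilon^n(1-\varepsilon)^{m-n}\,n!,\qquad
Z=\sum_{n=0}^m\binom mn\varepsilon^n(1-\varepsilon)^{m-n}\,\frac{(kn)!}{k!^n}.
\]
Thus both sides of \eqref{eq:marcus} can grow faster than exponentially in $m$ under condition~(b).

Finally, let $m\geq3$ and $n=k(m-1)$, distribute the linear factors of $z_1^n+\eta^nz_2^n$ over $Q_1,\dots,Q_{m-1}$, and let $Q_m$ be a multiple of~$z_2^k$. As $\eta\to0$, the numbers $|\Gamma_{im}|^2$ with $i<m$ are of order $\eta^{2k}$, but $Z/Z_{\{1,\dots,m-1\}}=1+O(\eta^{2n})$. So the contributions of different pairs can cancel when a block is simply deleted. The quadratic factors introduced below prevent this.

We have not optimized the constants in Theorem~\ref{thm}, but our estimates lose too much to give $C_k=1$. For $k=2$, we also do not know whether a bound on the individual entries of $\Gamma$ is enough for~\eqref{eq:marcus}.

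\section{Proof of Theorem~\ref{thm}}

Inequalities between Hermitian matrices refer to the positive semidefinite order. The facts from matrix analysis that we use can be found in~\cite{Bhatia}.

The operator $D_a:=\partial/\partial z_a$ is adjoint to multiplication by~$z_a$. Euler's identity therefore gives
\begin{equation}\label{eq:euler}
\sum_a\|D_aQ\|^2=n\|Q\|^2
\end{equation}
for every form $Q$ of degree~$n$. A \emph{weight} is a nonzero finite sum $W=\sum_s|F_s|^2$ with polynomials~$F_s$. Let $\Lv:=(\partial^2/\partial z_a\partial\bar z_b)_{a,b}$ be the complex Hessian, and put
\[
\rho(W):=\E\,\Lv W=\Bigl(\sum_s\langle D_aF_s,D_bF_s\rangle\Bigr)_{a,b}\geq0,\qquad \rho_i:=\rho(|Q_i|^2).
\]
By \eqref{eq:euler}, $\tr\rho_i=k$. A product of nonzero linear forms is constant in a given direction only if every factor is. Hence the range of $\rho_i$ is $V_i:=\operatorname{span}\{v_{i1},\dots,v_{ik}\}$, which has dimension at most~$k$. Let $P_i$ be the orthogonal projection onto~$V_i$. With $L:=2k+2$, we define
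\[
K_i:=\rho_i(I+2k\rho_i)^{-1},\qquad H_i:=\rho_i(I+L\rho_i)^{-1},\qquad
f_i:=1-\tr K_i+\sum_{a,b}(K_i)_{ab}\,z_a\bar z_b.
\]
Then $H_i\leq K_i\leq\rho_i$ and $\tr K_i\leq\frac12$, so $f_i$ is a weight with constant term at least~$\frac12$.

The first lemma rests on a classical identity~\cite{NS,Reznick}.

\begin{lemma}\label{lem:product}
For every form $Q$ of positive degree and every weight~$W$,
\begin{align}
\E|Q|^2W&\geq\|Q\|^2\,\E W+\tr\bigl(\rho(|Q|^2)\rho(W)\bigr),\label{eq:Q}\\
\E f_iW&=\E W+\tr\bigl(K_i\rho(W)\bigr).\label{eq:f}
\end{align}
Equality holds in \eqref{eq:Q} if $Q$ is linear.
\end{lemma}

\begin{proof}
Let a star denote conjugation of the coefficients of a polynomial. By the Leibniz rule,
$Q^*(D)(QF)=\sum_\alpha\frac1{\alpha!}(D^\alpha Q)\,(D^\alpha Q)^*(D)F$. Taking the inner product with $F$ gives
\[
\|QF\|^2=\sum_\alpha\frac1{\alpha!}\bigl\|(D^\alpha Q)^*(D)F\bigr\|^2.
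\]
The terms with $|\alpha|=\deg Q$ add up to $\|Q\|^2\|F\|^2$, and those with $|\alpha|=\deg Q-1$ add up to
$\sum_{a,b}\langle D_bQ,D_aQ\rangle\langle D_aF,D_bF\rangle$. For linear $Q$ there are no others. Summing over the polynomials $F$ in $W$ proves~\eqref{eq:Q}. Since $\rho(|\ell_v|^2)=vv^*$, we get \eqref{eq:f} by writing $K_i$ as a sum of matrices~$vv^*$.
\end{proof}

In particular, \eqref{eq:Q} contains Lieb's inequality $Z\geq Z_SZ_{S^c}$.

\begin{lemma}\label{lem:hessian}
Let $W=W_0\prod_{j\in J}f_j$ with a weight $W_0$, and put $x_j:=\E W/\E(W/f_j)$. Then
\begin{equation}\label{eq:hessian}
\rho(W)\geq(\E W)\sum_{j\in J}x_j^{-3}H_j.
\end{equation}
If $W_0=1$, then also
\begin{equation}\label{eq:fisher}
\sum_{j\in J}x_j^{-3}H_j\leq I.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j\in J$, and regard all matrices in this paragraph as operators on~$V_j$. Let $a=1-\tr K_j$ and $\zeta=P_j\bar z$, so that $f_j=a+\zeta^*K_j\zeta$. Differentiating and using the Sherman--Morrison formula, we find
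\[
f_j\,\Lv\log f_j=K_j-\frac{K_j\zeta\zeta^*K_j}{f_j}=\bigl(K_j^{-1}+a^{-1}\zeta\zeta^*\bigr)^{-1}.
\]
Put $W'=W/f_j$, and let $\E'$ be expectation for the density $W'/\E W'$. The relation $D_az_b-z_bD_a=\delta_{ab}$ gives $\E'\zeta\zeta^*=I+Y$, where $Y\geq0$ is the compression of $\rho(W')/\E W'$ to~$V_j$. By \eqref{eq:f} we have $\tr(K_jY)=x_j-1$, and hence $Y\leq(x_j-1)K_j^{-1}$. Since $a\geq\frac12$ and $x_j\geq1$,
\[
\E'\bigl(K_j^{-1}+a^{-1}\zeta\zeta^*\bigr)\leq(2x_j-1)K_j^{-1}+2I\leq x_j^2(K_j^{-1}+2I)=x_j^2H_j^{-1}.
\]
Matrix inversion is operator convex and reverses the order. Therefore
\begin{equation}\label{eq:onefactor}
\E(W\,\Lv\log f_j)=(\E W')\,\E'(f_j\,\Lv\log f_j)\geq(\E W')\,x_j^{-2}H_j=(\E W)\,x_j^{-3}H_j.
\end{equation}

Every positive smooth function $p$ satisfies $\Lv p\geq p\,\Lv\log p$. Also, $\Lv\log W_0\geq0$ wherever $W_0\neq0$, by the Cauchy--Schwarz inequality. Thus $\Lv W\geq W\sum_j\Lv\log f_j$ almost everywhere, and \eqref{eq:onefactor} gives~\eqref{eq:hessian}. If $W_0=1$, take $p=We^{-|z|^2}$. Then $\Lv p\geq p\,(\sum_j\Lv\log f_j-I)$, and the integral of $\Lv p$ over $\C^d$ is zero. Together with \eqref{eq:onefactor}, this gives~\eqref{eq:fisher}.
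\end{proof}

We can now collect the contributions of all pairs of blocks.

\begin{lemma}\label{lem:sum}
For $i\neq j$, let $0\leq t_{ij}\leq\tr(\rho_iH_j)$, and suppose that $\sum_{j\neq i}(t_{ij}+t_{ji})\leq\Delta$ for every~$i$. Then
\[
\sum_{i\neq j}t_{ij}\leq2(1+6\Delta)\log Z.
\]
\end{lemma}

\begin{proof}
Let $c=1/(1+6\Delta)$. As the order of the blocks can be reversed, it suffices to show that $\log Z\geq c\sum_{j<i}t_{ij}$. Write $t_{ij}=t'_{ij}+t''_{ij}$ with
\[
0\leq t'_{ij}\leq\tr(K_iH_j),\qquad 0\leq t''_{ij}\leq\tr\bigl((\rho_i-K_i)H_j\bigr).
\]
A \emph{state} is a pair $(S,U)$, where $S\subseteq\{1,\dots,m\}$ and $U$ is a possibly empty final segment of~$S$. Its weight is $\prod_{i\in U}|Q_i|^2\prod_{i\in S\setminus U}f_i$. Let $E(S,U)$ be the expectation of this weight, and put
\[
\Psi(S,U):=c\sum_{\substack{i,j\in S\\ j<i}}t'_{ij}+c\sum_{\substack{i\in U,\ j\in S\\ j<i}}t''_{ij}.
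\]
We prove $E(S,U)\geq e^{\Psi(S,U)}$ by induction on $|S|+|U|$. This is trivial for $S=\emptyset$, and for $S=U=\{1,\dots,m\}$ it is the claim.

Let $S\neq\emptyset$, abbreviate $E=E(S,U)$ and $\Psi=\Psi(S,U)$, and suppose that $E<e^\Psi$. If $U\neq\emptyset$, let $i=\min U$, pass to the state $(S,U\setminus\{i\})$, and put $M=\rho_i-K_i$ and $\tau_j=t''_{ij}$. If $U=\emptyset$, let $i=\max S$, pass to the state $(S\setminus\{i\},\emptyset)$, and put $M=K_i$ and $\tau_j=t'_{ij}$. In both cases, $J=\{j\in S\mid j<i\}$ is disjoint from~$U$, and $\Psi$ decreases by $c\tau$, where $\tau=\sum_{j\in J}\tau_j$.

Let $W$ be the weight of $(S,U)$ without its $i$th factor. By Lemma~\ref{lem:product}, the induction hypothesis, and~\eqref{eq:hessian},
\[
E\geq e^{\Psi-c\tau}+\tr\bigl(M\rho(W)\bigr)\geq e^{\Psi-c\tau}+\sum_{j\in J}\tau_j\,\frac{\bigl(\E(W/f_j)\bigr)^3}{(\E W)^2}.
\]
Here $\E W\leq E<e^\Psi$ by Lemma~\ref{lem:product}. Moreover, $W/f_j$ is the weight of the state obtained by deleting $i$ and~$j$, so $\E(W/f_j)\geq e^{\Psi-2c\Delta}$ by induction. Consequently,
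\[
e^{-\Psi}E\geq e^{-c\tau}+\tau e^{-6c\Delta}\geq1-c\tau+\tau(1-6c\Delta)=1,
\]
a contradiction.
\end{proof}

The next lemma connects the traces in Lemma~\ref{lem:sum} with the entries of~$\Gamma$. Its proof requires $k\geq2$.

\begin{lemma}\label{lem:overlap}
For $i\neq j$, put $y_{ij}:=\frac1k\tr\bigl((P_i+L\rho_i)H_j\bigr)$. Then
\begin{align}
\tr(\rho_iH_j)+\tr(\rho_jH_i)&\geq k|\Gamma_{ij}|^2\Bigl(\frac1{1+L|\Gamma_{ij}|}+\frac1{1+Lk}\Bigr),\label{eq:ov1}\\
y_{ij}\,y_{ji}&\geq|\Gamma_{ij}|^2.\label{eq:ov2}
\end{align}
\end{lemma}

\begin{proof}
We first show, by a standard interpolation argument, that
\begin{equation}\label{eq:affinity}
k|\Gamma_{ij}|\leq\tr\bigl(\rho_i^{1/2}\rho_j^{1/2}\bigr).
\end{equation}
Let $T\in(\C^d)^{\otimes k}$ be the symmetric tensor with entries $D_{a_1}\cdots D_{a_k}Q_i/\sqrt{k!}$, and define $T'$ in the same way from~$Q_j$. For a matrix $M$, let $M_{(s)}$ denote its action on the $s$th tensor factor. Iterating the polarized form of \eqref{eq:euler} gives $\langle T,T'\rangle=\Gamma_{ij}$ and $\|M_{(s)}T\|^2=\tr(M\rho_iM^*)/k$, and likewise for~$T'$. Fix $\eta>0$, and put $\sigma=(\rho_i/k+\eta I)^{1/4}$ and $\tau=(\rho_j/k+\eta I)^{1/4}$. The sesquilinear form
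\[
\Phi(M,N):=\langle M_{(1)}T,N_{(2)}T'\rangle=\langle N^*_{(2)}T,M^*_{(1)}T'\rangle
\]
satisfies $|\Phi(M,N)|\leq\|M\sigma^2\|_2\|N\tau^2\|_2$ and $|\Phi(M,N)|\leq\|\tau^2M\|_2\|\sigma^2N\|_2$, where $\|\cdot\|_2$ is the Frobenius norm. On the Hilbert space of matrices, define operators $X,R,R'$ by
\[
\langle XM,N\rangle=\Phi(\tau^{-1}M\sigma^{-1},\sigma^{-1}N\tau^{-1}),\qquad RM=\tau^{-1}M\sigma,\qquad R'N=\sigma^{-1}N\tau.
\]
Then $R$ and $R'$ are positive definite, and the two bounds say that $R'^{-1}XR^{-1}$ and $R'XR$ are contractions. As $X^*X$ is similar to $(R'XR)^*(R'^{-1}XR^{-1})$, the operator $X$ is a contraction as well. Taking $M=\tau\sigma$ and $N=\sigma\tau$ gives $|\Gamma_{ij}|\leq\tr(\sigma^2\tau^2)$, and \eqref{eq:affinity} follows as $\eta\to0$.

Let $\alpha_a$ and $\beta_b$ be the nonzero eigenvalues of $\rho_i$ and~$\rho_j$, with orthonormal eigenvectors $e_a$ and~$e'_b$. Put $p_{ab}=|\langle e_a,e'_b\rangle|^2$ and $s_{ab}=\sqrt{\alpha_a\beta_b}$. Then $\sum p_{ab}\leq k$, and \eqref{eq:affinity} says that $\sum p_{ab}s_{ab}\geq k|\Gamma_{ij}|$. The smaller of $\alpha_a,\beta_b$ is at most $s_{ab}$, and the larger is at most~$k$. So the left side of \eqref{eq:ov1} is
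\[
\sum_{a,b}p_{ab}s_{ab}^2\Bigl(\frac1{1+L\alpha_a}+\frac1{1+L\beta_b}\Bigr)\geq\sum_{a,b}p_{ab}\,\varphi(s_{ab}),
\qquad\varphi(s):=\frac{s^2}{1+Ls}+\frac{s^2}{1+Lk}.
\]
The function $\varphi$ is convex and increasing with $\varphi(0)=0$. By Jensen's inequality, the last sum is at least $k\varphi(|\Gamma_{ij}|)$, which is~\eqref{eq:ov1}. Finally, $ky_{ij}=\sum p_{ab}\beta_b(1+L\alpha_a)/(1+L\beta_b)$, so the Cauchy--Schwarz inequality gives $k^2y_{ij}y_{ji}\geq(\sum p_{ab}s_{ab})^2$, and \eqref{eq:ov2} follows.
\end{proof}

For the left side of \eqref{eq:marcus}, two elementary bounds will be enough.

\begin{lemma}\label{lem:upper}
Let $C=I+B$ be a positive semidefinite $m\times m$ matrix with unit diagonal. If $B\leq bI$ with $0\leq b<1$, then
\begin{equation}\label{eq:det}
\log\per C\leq\frac{\tr B^2}{2(1-b)}.
\end{equation}
If $\sum_j|B_{ij}|\leq r$ for all $i$, then for every set $S$ of indices,
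\begin{equation}\label{eq:delete}
\per C\leq(1+r^2)^{|S|}\per C_{S^c}.
\end{equation}
\end{lemma}

\begin{proof}
Choose linear forms $l_1,\dots,l_m$ with Gram matrix $C$, so that $\per C=\E\prod_j|l_j|^2$. For a polynomial $F=\sum_nz_1^nF_n$ with $F_n$ free of~$z_1$, we have
\[
\E|z_1F|^2=\sum_n(n+1)\,n!\,\|F_n\|^2\leq\sum_n2^nn!\,\|F_n\|^2=\E\,\tfrac12e^{|z_1|^2/2}|F|^2.
\]
By unitary invariance, the same holds with any $l_j$ in place of~$z_1$. The function $e^{|l_j|^2/2}$ is a countable sum of squared moduli of polynomials, so we may replace the factors $|l_j|^2$ one at a time. This gives
\[
\per C\leq2^{-m}\,\E\exp\Bigl(\tfrac12\sum_j|l_j|^2\Bigr)=\det(I-B)^{-1}.
\]
Since $\tr B=0$ and $-\log(1-x)\leq x+x^2/(2(1-b))$ for $x\leq b$, we obtain~\eqref{eq:det}.

Now let $F=\prod_{j\in J}l_j$ and $i\notin J$. By Lemma~\ref{lem:product}, $\|F/l_j\|\leq\|F\|$ for $j\in J$, and
\[
\|l_iF\|^2=\|F\|^2+\Bigl\|\sum_{j\in J}B_{ji}\,F/l_j\Bigr\|^2\leq(1+r^2)\|F\|^2.
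\]
Applying this once for each $i\in S$ proves~\eqref{eq:delete}.
\end{proof}

The last lemma deals with many blocks that are correlated with the same block.

\begin{lemma}\label{lem:star}
Fix $j$ and $c>0$, and let $S$ be a set of $n\geq1$ indices $i$ with $|\Gamma_{ij}|\geq c$. Then
\[
Z_S^{1/n}\geq\frac{(c^{2/k}n)^k}{5^kk!}.
\]
\end{lemma}

\begin{proof}
After a unitary change of variables, $V_j$ is spanned by the first $h\leq k$ coordinate vectors. Setting the other variables to zero is both a ring homomorphism and an orthogonal projection, and it fixes~$Q_j$. For $i\in S$, it maps $Q_i$ to $\tilde Q_i=\prod_s\ell_{u_{is}}$, where $u_{is}=P_jv_{is}$. By \eqref{eq:wick},
\[
c^2\leq\|\tilde Q_i\|^2\leq k!\prod_{s=1}^k|u_{is}|^2.
\]
Let $\nu$ be the centered complex Gaussian measure on $\C^h$ with covariance~$nI$. Its relative entropy with respect to the standard one is $h(n-1-\log n)\leq kn$, and $\int\log|\ell_u|^2\,d\nu=\log(n|u|^2)-\gamma$, where $\gamma$ is Euler's constant. Changing the measure to $\nu$ and applying Jensen's inequality, we get
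\[
\log Z_S\geq\log\E\prod_{i\in S}|\tilde Q_i|^2\geq n\Bigl(\log\frac{c^2}{k!}+k\log n-k\gamma\Bigr)-kn.
\]
The claim follows because $e^{1+\gamma}<5$.
\end{proof}

In cases (a) and (b), we shall prove that $\per\Gamma<Z$ whenever $\Gamma\neq I$. This is sufficient. Indeed, if $\Gamma=I$, then \eqref{eq:Q} gives $Z\geq Z_{\{i,j\}}\geq1+\tr(\rho_i\rho_j)\geq\per\Gamma$ for all $i\neq j$. Equality forces $V_i\perp V_j$, that is, $A_{ij}=0$.

\begin{proof}[Proof of \eqref{eq:marcus} in case (a)]
Let $b=1/300$ and $s=\sum_{i<j}|\Gamma_{ij}|^2>0$. The principal $2\times2$ submatrices show that $|\Gamma_{ij}|\leq b$ for $i\neq j$. From $\Gamma^2\leq(1+b)\Gamma$ we get $\sum_{j\neq i}|\Gamma_{ij}|^2\leq b$ for every~$i$.

The factor of $|\Gamma_{ij}|^2$ in \eqref{eq:ov1} is at least $2(\frac1{1.02}+\frac1{13})>2.1$ for $k=2$, and at least $k/(1+Lb)>2.9$ for $k\geq3$. We can therefore choose the numbers in Lemma~\ref{lem:sum} so that $t_{ij}+t_{ji}=2.1\,|\Gamma_{ij}|^2$, and take $\Delta=2.1\,b=0.007$. By \eqref{eq:det} and Lemma~\ref{lem:sum},
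\[
\log\per\Gamma\leq\frac{300}{299}\,s<\frac{2.1}{2\cdot1.042}\,s\leq\log Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:marcus} in case (b)]
We use induction on~$m$ and assume $\Gamma\neq I$. Choose $j$ and $c>0$ so as to maximize
\[
M:=c^{2/k}|S|,\qquad\text{where }S=\{i\neq j\mid|\Gamma_{ij}|\geq c\},
\]
and put $\mu=M/(5k)$. In every row of $\Gamma$, the $n$th largest modulus of an off-diagonal entry is at most $\min(\varepsilon_k,(M/n)^{k/2})$. The sum of these moduli is therefore at most
\[
\int_0^\infty\min\bigl(\varepsilon_k,(M/x)^{k/2}\bigr)\,dx=\frac k{k-2}\,M\varepsilon_k^{1-2/k}\leq\frac\mu{300}=:r.
\]
If $\mu\leq1$, we are in case~(a). If $\mu>1$, then Lemma~\ref{lem:star} gives
\[
Z_S^{1/|S|}\geq\mu^k\,\frac{k^k}{k!}\geq4\mu^2>1+r^2.
\]
By \eqref{eq:delete}, the induction hypothesis, and Lieb's inequality,
\[
\per\Gamma\leq(1+r^2)^{|S|}\per\Gamma_{S^c}<Z_SZ_{S^c}\leq Z.\qedhere
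\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:power}]
Put $\phi=\log Z\geq0$ and $\delta=1/(10k)$. All implied constants are absolute. We damp the off-diagonal entries of $\Gamma$ in two rounds, at a cost proportional to~$\phi$, until \eqref{eq:det} applies.

By Lemma~\ref{lem:product}, $1\leq\E\prod_{j\in S}f_j\leq Z$ for every~$S$. Start with $S=\{1,\dots,m\}$, and repeat the following step as long as the operator norm $\Lambda$ of $\sum_{j\in S}H_j$ exceeds $1+\delta$. By \eqref{eq:fisher} for the weight $\prod_{j\in S}f_j$, some $j\in S$ has $x_j^3\geq\Lambda$; put $\Lambda_j=\Lambda$ and delete $j$ from~$S$. This step divides $\E\prod_{j\in S}f_j$ by~$x_j$. Hence the set $T$ of all deleted indices satisfies
\[
\sum_{j\in T}\log\Lambda_j\leq3\phi,\qquad|T|=O(k\phi).
\]
For $s\geq1$, all $j\in T$ with $\Lambda_j\leq s$ still belong to $S$ when the first of them is selected. The sum of the corresponding $H_j$ is thus at most~$sI$, and so
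\[
\sum_{j\in T}\Lambda_j^{-2}H_j=\int_1^\infty\frac2{s^3}\sum_{j\in T,\ \Lambda_j\leq s}H_j\,ds\leq2I.
\]
Let $u_j=\delta\Lambda_j^{-2}$ for $j\in T$ and $u_j=1$ otherwise. Then
\begin{equation}\label{eq:round1}
\sum_ju_jH_j\leq(1+3\delta)I\leq2I,\qquad\sum_j\log\frac1{u_j}=O(\phi\,k\log k).
\end{equation}

For the second round, put $t_{ij}=u_iu_j\tr(\rho_iH_j)$ for $i\neq j$. We have $\tr\rho_i=k$, $\rho_j\leq(1+Lk)H_j$, and $\tr H_i\leq\frac12$. So \eqref{eq:round1} gives $\sum_jt_{ij}\leq2k$ and $\sum_jt_{ji}\leq1+Lk$, and Lemma~\ref{lem:sum} yields
\begin{equation}\label{eq:tsum}
\sum_{i\neq j}t_{ij}=O(k^2\phi).
\end{equation}
In particular, only $O(k^3\phi)$ indices $i$ have $\sum_jt_{ij}>\delta$. Let $w_i=u_i\delta/(2k)$ for these indices and $w_i=u_i$ for all others. With $Y_i:=\sum_{j\neq i}w_jH_j$, we now have
\begin{equation}\label{eq:round2}
Y_i\leq(1+3\delta)I,\qquad w_i\tr(\rho_iY_i)\leq\delta,\qquad\sum_j\log\frac1{w_j}=O(\phi\,k^3\log k).
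\end{equation}

Let $B$ be the matrix with zero diagonal and $B_{ij}=w_iw_j\Gamma_{ij}$ for $i\neq j$. Then
\[
I+B=\diag(w_i)\,\Gamma\,\diag(w_i)+\diag(1-w_i^2)
\]
is positive semidefinite. Expanding its permanent in the nonnegative principal subpermanents of $\Gamma$ shows that $\per(I+B)\geq\per\Gamma\cdot\prod_iw_i^2$.

For $\xi\in\C^m$, inequality \eqref{eq:ov2} gives $2|\xi_i\xi_j\Gamma_{ij}|\leq|\xi_i|^2y_{ij}+|\xi_j|^2y_{ji}$, and therefore
\[
\xi^*B\xi\leq\sum_i|\xi_i|^2\,\frac{w_i}k\tr\bigl((P_i+L\rho_i)Y_i\bigr).
\]
As $\rho_i$ has trace $k$ and rank at most~$k$, its largest eigenvalue is at least~$1$. Hence $P_i\leq P'_i+\rho_i$ for a projection $P'_i$ of rank at most $k-1$. By \eqref{eq:round2}, the coefficient of $|\xi_i|^2$ is then at most
\[
\frac{(k-1)(1+3\delta)+(L+1)\delta}k=1-\frac1{2k}.
\]
Finally, the right side of \eqref{eq:ov1} is at least $\frac27|\Gamma_{ij}|^2$, because $|\Gamma_{ij}|\leq1$. This gives $\tr B^2\leq7\sum_{i\neq j}t_{ij}$. Applying \eqref{eq:det} with $b=1-1/(2k)$, and then \eqref{eq:tsum} and \eqref{eq:round2}, we conclude that
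\[
\log\per\Gamma\leq2\sum_i\log\frac1{w_i}+k\tr B^2=O(\phi\,k^3\log k).\qedhere
\]
\end{proof}

\end{document}
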